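\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\Dp}{D^\omega_{\mathrm{qc}}}
\newcommand{\Zar}{\mathbf{Zar}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

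\begin{document}

\title[Hochster duality by Gaussian elimination]
{Hochster duality and reconstruction of schemes by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the thick tensor ideals of perfect complexes on a
coherent scheme form the Hochster dual of its Zariski frame, and that the
scheme can be recovered from its tensor triangulated category of perfect
complexes. The proof rests on one vanishing criterion, obtained by inverting
or killing one matrix entry of a differential at a time. It uses no
noetherian rings, nilpotence theorem, Brown representability or $K$-theory.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The classification of thick subcategories came to algebra from the work of
Devinatz, Hopkins and Smith~\cite{DHS} in stable homotopy theory.
Hopkins~\cite{Hopkins} and Neeman~\cite{Neeman} treated perfect complexes
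over a noetherian ring, and Thomason~\cite{Thomason} treated all coherent
(that is, quasi-compact and quasi-separated) schemes.
Balmer~\cite{Balmer02,Balmer05} and Buan, Krause and Solberg~\cite{BKS} then
used the classification to reconstruct the scheme. Kock and Pitsch~\cite{KP}
reproved these results in the language of frames. Their main theorem is the
following (Theorems~\ref{thm main} and~\ref{thm reconstruction} below).

\begin{theorem*}
Let $X$ be a coherent scheme and $\Dp(X)$ its category of perfect complexes.
Every thick tensor ideal of $\Dp(X)$ is radical, and taking supports
identifies the poset of these ideals with the Hochster dual of the frame of
open subsets of $X$. Moreover, the tensor triangulated category $\Dp(X)$
determines $(X,\cO_X)$.
\end{theorem*}

For an affine scheme they also locate both frames inside the unbounded derived
category (Theorem~\ref{thm affine} and Proposition~\ref{prop zariski}).

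\begin{theorem*}
Let $R$ be a commutative ring. The compactly generated localizing
subcategories of $D(R)$ form the Hochster dual of the frame of radical ideals
of $R$, with $\Loc(R/I)$ corresponding to $V(I)$ for $I$ finitely generated.
Those generated by sets of modules $R_f$ form the frame of radical ideals
itself.
\end{theorem*}

The central difficulty is to show that a perfect complex $E$ lies in the thick
tensor ideal of a perfect complex $F$ as soon as $\supp E\subset\supp F$.
Thomason deduces this from a tensor nilpotence theorem, proved by noetherian
approximation and induction. Kock and Pitsch descend to a noetherian subring
and replace $F$ by a cyclic module, using results of Dwyer and
Greenlees~\cite{DG} and of Kiessling~\cite{Kiessling}; they then globalize by
Bousfield localization. Both proofs also quote the $K$-theoretic extension
theorem of Thomason and Trobaugh~\cite{TT} to produce complexes with
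prescribed support. A recent proof by Stevenson~\cite[\S3.3]{Stevenson} also
avoids tensor nilpotence. It draws instead on tensor triangular geometry,
including Balmer's theorems on the comparison map~\cite{Balmer10}, and on some
results of~\cite{Thomason}.

Here we start from a form of Nakayama's lemma (Proposition~\ref{prop key}).

\begin{proposition*}
Let $F$ be perfect and let $M$ be any complex with quasi-coherent homology.
If $\supp M\subset\supp F$ and $F\otimes M=0$, then $M=0$.
\end{proposition*}

This statement is known, as it follows from Thomason's theorem
(compare~\cite[\S4]{HR}). Our point is that it has a direct proof of a few
lines, which we have not found in the literature. Locally $F$ is given by
finitely many matrices. Choose a nonzero entry $a$. Killing $a$ leaves fewer
nonzero entries, while inverting $a$ allows a step of Gaussian elimination.
By induction $M$ vanishes after either base change, and this forces $M=0$.

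We apply the proposition once, to get a formula for the morphisms between
perfect complexes over the complement of $\supp F$. Applied to the identity of
$E$, the formula settles the central difficulty, directly on $X$. Applied to
an idempotent, it leads to complexes with prescribed support. Applied to the
endomorphisms of $\cO_X$, it gives the structure sheaf. Besides Stone and
Hochster duality, the only inputs are the formal properties of derived
categories listed in~\S\ref{subsec perfect}.

The devices surrounding the induction are borrowed. Splitting into the cases
``$a$ is zero'' and ``$a$ is invertible'' is common in constructive
algebra~\cite{LQ}, and Lemma~\ref{lem split} is an algebraic version of
Ravenel's decomposition of Bousfield classes~\cite[Lemma~1.34]{Ravenel}. The
sequence in~\S\ref{subsec telescope} comes from Hopkins' way of passing from
nilpotence to thick subcategories~\cite{Hopkins},
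\cite[Lemma~3.14]{Thomason}; for its colimit see~\cite[\S3]{MNN}. The formula
for morphisms is a variant of those in~\cite[\S5]{TT}. Finally,
\S\ref{subsec realize} is a shortened form of the extension arguments
of~\cite[\S5]{TT}, \cite{NeemanTT} and~\cite[``Lifting complexes'']{Stacks}.
We give it in full, so that no part of the classification is left to a
citation.

\section{Preliminaries}

\subsection{Perfect complexes}\label{subsec perfect}

Rings are commutative, and $X$ is a coherent scheme. We write $\Dqc(X)$ for
the derived category of complexes of $\cO_X$-modules with quasi-coherent
homology. Tensor products and direct images are derived. A \emph{finite free}
complex is a bounded complex of free modules with given finite bases; its
\emph{rank} is the total number of basis elements. The \emph{perfect}
complexes are those locally isomorphic to finite free ones, and they form the
subcategory $\Dp(X)$.

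A \emph{thick tensor ideal} of $\Dp(X)$ is a triangulated subcategory closed
under summands and under tensoring with perfect complexes. It is
\emph{radical} if it contains $E$ whenever it contains some $E^{\otimes n}$.
We write $\gen F$ for the thick tensor ideal generated by $F$, and $\Loc(S)$
for the smallest triangulated subcategory of $\Dqc(X)$ that contains $S$ and
is closed under sums; it is also closed under summands.

We use four standard facts; see~\cite[\S2]{TT}, \cite{BN} and~\cite{Stacks}.
\begin{enumerate}
\item[(F1)] $\Dqc(\Spec R)\simeq D(R)=\Loc(R)$. The perfect complexes are the
compact objects of $D(R)$, and form the thick subcategory $D^\omega(R)$
generated by $R$.
\item[(F2)] For a quasi-compact open $j\colon U\to X$, restriction has a right
adjoint $j_*\colon\Dqc(U)\to\Dqc(X)$, and $(j_*N)|_U\simeq N$. Complexes on
two quasi-compact opens covering $X$, isomorphic on the intersection, glue to
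a complex on $X$: take the fibre of the Mayer--Vietoris map of direct images.
\item[(F3)] A perfect complex $F$ is strongly dualizable, with perfect dual
$F^\vee$. In particular $F\otimes j_*N\simeq j_*(F|_U\otimes N)$.
\item[(F4)] For $P$ perfect, $\Hom(P,-)$ commutes with filtered colimits of
complexes with quasi-coherent homology. (Mayer--Vietoris reduces this to
$X=\Spec R$ and $P=R$.) Hence it commutes with sums, and takes the homotopy
colimit of a sequence to a colimit.
\end{enumerate}

\subsection{The Hochster dual frame}\label{subsec frames}

Let $\Zar(X)$ be the frame of open subsets of $X$. For $X=\Spec R$ it is the
frame of radical ideals of $R$. Let $\cZ(X)$ be the lattice of closed subsets
with quasi-compact complement; it is opposite to the lattice of finite
elements of $\Zar(X)$. By definition, the \emph{Hochster dual} $\Zar(X)^\vee$
is the poset of \emph{ideals} of $\cZ(X)$, meaning nonempty subsets closed
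downwards and under finite unions. It is a coherent frame whose finite
elements are the principal ideals~\cite[II.3]{Johnstone}.

If a member of $\cZ(X)$ is covered by other members, then it is covered by
finitely many of them, since the constructible topology is
compact~\cite[Theorem~1]{Hochster}. An ideal is therefore determined by its
union. These unions are the \emph{Hochster open} sets, in terms of which
Thomason's theorem is usually stated.

\subsection{Elimination and supports}\label{subsec supports}

Suppose that the differential $d$ of a finite free complex $F$ has an
invertible entry, say the coefficient of the basis element $e'$ in $de$. Then
$e$ and $de$ span an acyclic subcomplex, and the quotient is free on the basis
elements other than $e$ and $e'$. So $F$ is quasi-isomorphic to a finite free
complex of smaller rank. We call this step \emph{elimination}.

For $M\in\Dqc(X)$, let $\supp M$ be the set of points $x$ where the stalk
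$M_x$ is not acyclic.

\begin{lemma}\label{lem support}
The support of a perfect complex belongs to $\cZ(X)$, and its formation
commutes with base change. For $E$ and $F$ perfect,
$\supp(E\otimes F)=\supp E\cap\supp F$.
\end{lemma}

\begin{proof}
By elimination over $\cO_{X,x}$ we can represent $F_x$ by a finite free
complex with all entries in the maximal ideal. Hence $x\in\supp F$ if and only
if $F\otimes\kappa(x)\ne0$. This reduces the claims on base change and tensor
products to vector spaces. On an affine open where $F$ is finite free of rank
$r$, view $d$ as an $r\times r$ matrix. The homology of $F\otimes\kappa(x)$
has dimension $r-2\rank d(x)$, so $\supp F$ is cut out there by the finitely
many minors of size $\lceil r/2\rceil$. Finitely many such opens cover $X$.
\end{proof}

For $a\in R$ put $K(a)=\cone(a\colon R\to R)$. The Koszul complex
$K(a_1)\otimes\dots\otimes K(a_n)$ has support $V(a_1,\dots,a_n)$. Thus every
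member of $\cZ(\Spec R)$ is the support of a Koszul complex.

\section{Vanishing in $D(R)$}

\subsection{Killing or inverting an element}

Vanishing of a complex can be tested on a principal closed subscheme together
with its complement.

\begin{lemma}\label{lem split}
Let $a\in R$ and $M\in D(R)$. If $M\otimes R/(a)=0$ and $M\otimes R_a=0$, then
$M=0$.
\end{lemma}

\begin{proof}
For every $R/(a)$-module $N$ we have
\[
M\otimes_RN\simeq\bigl(M\otimes_RR/(a)\bigr)\otimes_{R/(a)}N=0 .
\]
The two homology modules of $K(a)$ are $R/(a)$-modules, so $M\otimes K(a)=0$.
This says that $a$ acts invertibly on $H_*(M)$. Hence
$M\simeq M\otimes R_a=0$.
\end{proof}

\subsection{The vanishing criterion}

Everything that follows rests on the next result.

\begin{proposition}\label{prop key}
Let $F\in\Dp(X)$ and $M\in\Dqc(X)$. If $\supp M\subset\supp F$ and
$F\otimes M=0$, then $M=0$.
\end{proposition}

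\begin{proof}
The statement is local, so let $X=\Spec R$ and let $F$ be finite free, of rank
$r$, with $s$ nonzero entries in its differential. We use lexicographic
induction on $(r,s)$, for all rings at once.

If $r=0$, then $\supp M$ is empty and $M=0$. If $r>0$ and $s=0$, then a
suspension of $M$ is a summand of $F\otimes M=0$.

Otherwise let $a$ be a nonzero entry. Both hypotheses survive any base change:
the new support of $F$ is the preimage of the old one by
Lemma~\ref{lem support}, and the new support of $M$ is contained in the
preimage of the old one. Over $R/(a)$ the number $s$ drops. Over $R_a$,
elimination makes $r$ drop. By induction $M\otimes R/(a)=0$ and
$M\otimes R_a=0$, so $M=0$ by Lemma~\ref{lem split}.
\end{proof}

\section{Thick tensor ideals}

\subsection{Morphisms away from a support}\label{subsec telescope}

Fix a perfect complex $F$ on $X$, and let $j\colon U\to X$ be the complement
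of $\supp F$. Complete the evaluation map to a triangle
\[
F^\vee\otimes F\longrightarrow\cO_X\stackrel{u}{\longrightarrow}C
\longrightarrow\Sigma(F^\vee\otimes F).
\]
After tensoring with $F$, the evaluation map has a section given by
coevaluation. Hence $F\otimes u=0$.

For a perfect complex $B$ put $B_n=B\otimes C^{\otimes n}$. The maps
$B_n\otimes u$ form a sequence
\[
B=B_0\longrightarrow B_1\longrightarrow B_2\longrightarrow\cdots
\]
in which every cone belongs to $\gen F$ and vanishes on $U$. So the composite
$u_n\colon B\to B_n$ has its cone in $\gen F$ and is invertible over $U$.

\begin{proposition}\label{prop formula}
For perfect complexes $A$ and $B$, the rule
$h\mapsto(u_n|_U)^{-1}\circ h|_U$ defines an isomorphism
\[
\colim_n\Hom_X(A,B_n)\simeq\Hom_U(A|_U,B|_U).
\]
\end{proposition}

\begin{proof}
Put $B_\infty=\hocolim_nB_n$. The transition maps are invertible over $U$ and
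become zero after tensoring with $F$. Hence $B_\infty|_U\simeq B|_U$ and
$F\otimes B_\infty=0$. Let $M$ be the cone of the unit map
\[
B_\infty\longrightarrow j_*(B_\infty|_U)\simeq j_*(B|_U).
\]
Then $M|_U=0$, that is, $\supp M\subset\supp F$. Tensoring with $F$ kills the
source, and by (F3) it kills the target, so $F\otimes M=0$.
Proposition~\ref{prop key} gives $M=0$. Thus $B_\infty\simeq j_*(B|_U)$, and
it remains to apply $\Hom_X(A,-)$, using (F4) and (F2).
\end{proof}

\begin{corollary}\label{cor membership}
If $E$ is perfect and $\supp E\subset\supp F$, then $E\in\gen F$.
\end{corollary}

\begin{proof}
Take $A=B=E$. As $E|_U=0$, the identity of $E$ vanishes in the colimit. So
$u_n\colon E\to E_n$ is zero for some $n$, and $\Sigma E$ is a summand of
$\cone(u_n)\in\gen F$.
\end{proof}

\begin{corollary}\label{cor lattice}
Suppose that every member of $\cZ(X)$ is the support of a perfect complex.
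Then
\[
\sigma(\cI)=\{\supp E\mid E\in\cI\}
\qquad\text{and}\qquad
\tau(\mathfrak a)=\{E\mid\supp E\in\mathfrak a\}
\]
are inverse isomorphisms between the poset of thick tensor ideals of $\Dp(X)$
and $\Zar(X)^\vee$. All these ideals are radical, and $\gen F$ corresponds to
the principal ideal generated by $\supp F$.
\end{corollary}

\begin{proof}
The set $\sigma(\cI)$ is closed under finite unions because $\cI$ is closed
under finite sums. It is closed downwards by the hypothesis and
Corollary~\ref{cor membership}. The class $\tau(\mathfrak a)$ is thick because
taking stalks is exact, and it is a radical tensor ideal by
Lemma~\ref{lem support}. Both maps preserve inclusions. The hypothesis gives
$\sigma\tau=\mathrm{id}$. Corollary~\ref{cor membership} gives
$\tau\sigma=\mathrm{id}$ and the description of $\gen F$.
\end{proof}

The hypothesis holds for affine schemes, by~\S\ref{subsec supports}. We verify
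it in general in~\S\ref{subsec realize}.

\subsection{The two frames inside $D(R)$}

This subsection gives the affine statements of~\cite[\S\S2.1--2.2]{KP}. It is
not needed for Section~\ref{sec schemes}. Note that by (F1), every module over
an $R$-algebra $S$ belongs to $\Loc(S)\subset D(R)$.

\begin{theorem}\label{thm affine}
The poset of thick subcategories of $D^\omega(R)$ and the poset of compactly
generated localizing subcategories of $D(R)$ are both isomorphic to
$\Zar(\Spec R)^\vee$. For a finitely generated ideal $I$, the finite element
$V(I)$ corresponds to $\Loc(R/I)$.
\end{theorem}

\begin{proof}
Since $R$ generates $D^\omega(R)$, every thick subcategory $\cI$ is a tensor
ideal, and Corollary~\ref{cor lattice} describes the first poset. The map
$\cI\mapsto\Loc(\cI)$ is onto the second, so it suffices to show that a
perfect complex $E\in\Loc(\cI)$ lies in $\cI$. Taking stalks shows that
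$\supp E$ is covered by the supports of the objects of $\cI$.
By~\S\ref{subsec frames} finitely many of them suffice, and
Corollary~\ref{cor membership} applies to their sum.

It remains to see that $\Loc(K)=\Loc(R/I)$, where $K$ is the Koszul complex on
a finite set of generators of $I$ (this is \cite[Proposition~6.4]{DG}). The
complex $K\otimes R/I\in\Loc(K)$ has zero differential, so $R/I$ is a summand
of it. Conversely, $K$ is bounded and its homology modules are $R/I$-modules.
\end{proof}

\begin{proposition}\label{prop zariski}
For $J\subset R$ and $g\in R$, we have $R_g\in\Loc(R_f\mid f\in J)$ if and
only if $g\in\sqrt{(J)}$. Hence the subcategories $\Loc(R_f\mid f\in J)$ form
a poset isomorphic to $\Zar(\Spec R)$.
\end{proposition}

\begin{proof}
Tensoring with $R/(J)$ kills $\Loc(R_f\mid f\in J)$, and it kills $R_g$ only
if $g\in\sqrt{(J)}$. Conversely, let $g\in\sqrt{(f_1,\dots,f_n)}$ with
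$f_i\in J$. The $f_i$ generate the unit ideal of $R_g$, so the \v Cech complex
\[
0\to R_g\to\bigoplus_iR_{gf_i}\to\bigoplus_{i<k}R_{gf_if_k}\to\dots\to
R_{gf_1\cdots f_n}\to0
\]
is exact. Every summand after $R_g$ is a module over some $R_{f_i}$, and so
lies in $\Loc(R_f\mid f\in J)$. Hence $R_g$ does too.
\end{proof}

\section{Coherent schemes and their reconstruction}\label{sec schemes}

\subsection{Prescribed supports and the Hochster topology}
\label{subsec realize}

We build a perfect complex with given support one affine open at a time. Since
only the support matters, we are free at each step to replace the complex by a
sum of its suspensions.

\begin{lemma}\label{lem extend}
Let $j\colon W\to\Spec R$ be a quasi-compact open and $P$ a perfect complex on
$W$. Then $P\oplus\Sigma P$ is the restriction of a perfect complex on
$\Spec R$.
\end{lemma}

\begin{proof}
Since $W$ is a finite union of principal opens, $j_*P$ has bounded homology.
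Choose a right-bounded free resolution $G$ of it. The differential of a basis
element involves only finitely many others, so $G$ is the filtered union of
finite free subcomplexes $A$. By (F4) the isomorphism $P\to G|_W$ factors
through some $A|_W$, whence $A|_W\simeq P\oplus P'$.

Let $e$ be the endomorphism $0\oplus\mathrm{id}_{P'}$ of $A|_W$. The
complement of $W$ is the support of a Koszul complex, so
Proposition~\ref{prop formula} provides $h\colon A\to A_n$ with
$h|_W=u_n|_W\circ e$. The cone of $h$ is perfect, and it restricts to
$\cone(e)\simeq P\oplus\Sigma P$.
\end{proof}

\begin{proposition}\label{prop realize}
Every $Z\in\cZ(X)$ is the support of a perfect complex.
\end{proposition}

\begin{proof}
We use induction on the number of affine opens needed to cover $X$, the affine
case being known. Write $X=X_1\cup X_2$, where $X_2=\Spec R$ and $X_1$ is a
union of fewer affine opens, and put $W=X_1\cap X_2$. Let $P$ be a perfect
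complex on $X_1$ with support $Z\cap X_1$. By Lemma~\ref{lem extend} there is
a perfect complex $Q$ on $X_2$ with $Q|_W\simeq(P\oplus\Sigma P)|_W$. After
adding to $Q$ a Koszul complex with support $X_2\setminus W$, we also have
$\supp Q\supset Z\cap X_2$.

Write $Z\cap X_2=V(g_1,\dots,g_m)$. The homology sheaves of $Q|_W$ are
quasi-coherent and vanish where $g_i$ is invertible, so the sequence
\[
Q|_W\stackrel{g_i}{\longrightarrow}Q|_W\stackrel{g_i}{\longrightarrow}\cdots
\]
has zero homotopy colimit. By (F4), some power of $g_i$ acts as zero on
$Q|_W$. Replace each $g_i$ by such a power, and put
\[
Q'=Q\otimes K(g_1)\otimes\dots\otimes K(g_m),\qquad
P'=P\otimes(\cO_{X_1}\oplus\Sigma\cO_{X_1})^{\otimes(m+1)} .
\]
These have supports $Z\cap X_2$ and $Z\cap X_1$. Over $W$, tensoring with each
$K(g_i)$ amounts to taking the cone of a zero map, so $Q'|_W\simeq P'|_W$. By
(F2) the two complexes glue to a perfect complex with support $Z$.
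\end{proof}

Corollary~\ref{cor lattice} now applies to every coherent scheme, and gives:

\begin{theorem}\label{thm main}
Let $X$ be a coherent scheme. The thick tensor ideals of $\Dp(X)$ are all
radical, and they form a coherent frame isomorphic to $\Zar(X)^\vee$. Its
finite elements are the ideals $\gen F$, and $\gen F$ corresponds to
$\supp F$. \qed
\end{theorem}

\subsection{The structure sheaf}

Put $\T=\Dp(X)$. The ideals $\gen F$, the Verdier quotients $\T/\gen F$ and
the endomorphism rings of the unit $\mathbf 1$ in these quotients depend only
on the tensor triangulated structure of $\T$.

\begin{theorem}\label{thm reconstruction}
The rule $\gen F\mapsto U=X\setminus\supp F$ is an order-reversing bijection
from the principal thick tensor ideals of $\T$ to the quasi-compact open
subsets of $X$. There are ring isomorphisms
\[
\End_{\T/\gen F}(\mathbf 1)\simeq\Gamma(U,\cO_X),
\]
compatible with restriction. Hence $\T$ determines the scheme $(X,\cO_X)$.
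\end{theorem}

\begin{proof}
The first assertion is part of Theorem~\ref{thm main}. We claim that the
functor $\T/\gen F\to\Dp(U)$ induced by restriction is fully faithful. The
maps $u_n$ are invertible in $\T/\gen F$, so the functor is full by
Proposition~\ref{prop formula}. A morphism of $\T/\gen F$ is a fraction
$t^{-1}h$ with $t$ and $h$ in $\T$. If it restricts to zero, then $h|_U=0$. By
the same proposition $u_nh=0$ for some $n$, so the fraction is zero. This
proves the claim.

In particular restriction identifies $\End_{\T/\gen F}(\mathbf 1)$ with
$\End_U(\cO_U)=\Gamma(U,\cO_X)$, compatibly with shrinking $U$. Finally, the
spectral space $X$ is determined by its lattice of quasi-compact opens, by
Stone duality~\cite[II.3]{Johnstone}, and a sheaf is determined by its values
on this basis.
\end{proof}

Kock and Pitsch~\cite[\S4.2]{KP} describe the sections as endomorphisms of a
Bousfield localization of $\cO_X$. The same rings appear in that way. Indeed,
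the proof of Proposition~\ref{prop formula} identifies $\cO_X\to j_*\cO_U$
with $\cO_X\to\hocolim_nC^{\otimes n}$. This map becomes invertible modulo
$\Loc(\gen F)$, as every transition map does, and its target is right
orthogonal to $\Loc(\gen F)$ by adjunction. It is therefore the localization
of $\cO_X$ away from $\Loc(\gen F)$, and
$\End_X(j_*\cO_U)=\Gamma(U,\cO_X)$ by (F2).

\end{document}
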